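\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\diag}{\mathrm{diag}}

\title{Residual finiteness of cyclic amalgams of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For linear groups glued along cyclic subgroups in the pattern of a tree, we construct finite quotients in which the glued elements have equal orders. As an application, we prove that an amalgamated free product of any two groups of integer matrices over a virtually cyclic subgroup is residually finite. This covers all cyclic amalgams of two lattices in $\Sp(d,1)$, including the nonlinear hyperbolic ones, for which Tholozan and Tsouvalas obtained residual finiteness after replacing the lattices by subgroups of finite index. We also treat finitely generated linear groups over arbitrary fields, and certain HNN extensions. In characteristic zero we use the Riemann hypothesis for Dedekind zeta functions. In positive characteristic the results are unconditional.
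\end{abstract}

\maketitle

\section{Introduction}

In 1974 B. Evans \cite{Evans} took up a question which may be put as follows:

Let $A$ and $B$ be residually finite groups with a common cyclic subgroup $C$. For which $A$ and $B$ is the amalgamated free product $A *_C B$ residually finite?

One usually assumes that $C$ is \emph{separable} in both factors, meaning that it is an intersection of subgroups of finite index. This alone is not enough, as Rips \cite{Rips} showed. The standard method, due to Baumslag \cite{Baumslag}, also requires many pairs of finite quotients of $A$ and $B$ in which a generator of $C$ has the same order.

The classical results obtain such pairs from \emph{quasi-potency}. An element is quasi-potent if, for some $k$, every multiple of $k$ occurs as its order in a finite quotient. This approach handles free groups, surface groups and polycyclic groups \cite{Evans, BM}, and more generally cyclic subgroups which are virtual retracts \cite{Minasyan, MM}. It does not extend to all linear groups. Indeed, $\SL_4(\Z)$ has elements of infinite order which are not quasi-potent (see Section \ref{sec:baumslag}).

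Amalgams of lattices in $\Sp(d,1)$, $d \ge 2$, are of particular interest. Canary, Stover and Tsouvalas \cite{CST} used amalgams and HNN extensions of these lattices to construct nonlinear hyperbolic groups. An amalgam $\Gamma_1 *_{\gamma_1 = \gamma_2} \Gamma_2$ of two such lattices is nonlinear whenever $\gamma_1$ and $\gamma_2$ have different translation lengths \cite[Theorem 2.1]{TT}, so Mal'cev's theorem on the residual finiteness of finitely generated linear groups does not apply to it. Hyperbolicity is no guarantee either, in view of the recent example in \cite{OpenAI}.

Tholozan and Tsouvalas \cite{TT} asked which of the known nonlinear hyperbolic groups are residually finite, and described most of them as good candidates for not being so. They proved that cocompact lattices $\Gamma_i$ have subgroups $\Gamma_i'$ of finite index such that $\Gamma_1' *_{\gamma_1 = \gamma_2} \Gamma_2'$ is residually finite for all primitive $\gamma_i \in \Gamma_i'$. The $\Gamma_i'$ are congruence subgroups at a common prime $p$, so that all the orders to be compared are powers of $p$. Their argument does not apply to the lattices $\Gamma_i$ themselves.

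We answer Evans's question for all groups of integer matrices, with no passage to subgroups and no restriction on the glued elements. Our strategy is to reduce each factor modulo two primes with prescribed multiplicative orders. The existence of these primes rests on the generalized Riemann hypothesis (GRH).\footnote{Here GRH is the Riemann hypothesis for the Dedekind zeta functions of all number fields. Proofs of it have appeared in recent preprints; see \cite[Theorem 1.1]{Liu} and the work cited there. Granting that theorem, all our results are unconditional. We keep GRH in the statements to make the dependence visible. It enters only through Lemma \ref{lem:tail}.}

\begin{theorem}
\label{thm:integer}
Assume GRH. Let $A \le \GL_m(\Z)$ and $B \le \GL_n(\Z)$ be arbitrary subgroups, and let $C$ be a virtually cyclic group embedded in both. Then $A *_C B$ is residually finite.
\end{theorem}

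Lattices in $\Sp(d,1)$ are arithmetic for $d \ge 2$ \cite{Corlette, GS}, and hence embed in some $\GL_n(\Z)$. This settles the question of Tholozan and Tsouvalas for cyclic amalgams:

\begin{corollary}
Assume GRH. Let $\Gamma_1, \Gamma_2$ be lattices in $\Sp(d,1)$, $d \ge 2$, and let $\gamma_i \in \Gamma_i$ have infinite order. Then $\Gamma_1 *_{\gamma_1 = \gamma_2} \Gamma_2$ is residually finite.
\end{corollary}

We obtain Theorem \ref{thm:integer} from a more general statement. Call a matrix \emph{quasi-unipotent} if all of its eigenvalues are roots of unity.

\begin{theorem}
\label{thm:tree}
Let $G$ be the fundamental group of a finite tree of groups whose vertex groups $G_v$ are finitely generated matrix groups over fields of the same characteristic. Suppose that each edge group $G_e$ has an infinite cyclic subgroup $\langle g_e \rangle$ of finite index which is separable in both adjacent vertex groups. If the characteristic is zero, assume GRH, and assume that each vertex $v$ is of one of the following types:
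\begin{itemize}
\item[(a)] for no edge $e$ at $v$ is the matrix $g_e \in G_v$ quasi-unipotent;
\item[(b)] for every edge $e$ at $v$ it is quasi-unipotent, and $G_v$ consists of integer matrices.
\end{itemize}
Then $G$ is residually finite. Furthermore, every subgroup of finite index in a vertex group is separable in $G$.
\end{theorem}

Theorem \ref{thm:integer} follows at once. For finite $C$ it is a case of Lemma \ref{lem:criterion} below. For infinite $C$, embed $A *_C B$ in $\GL_m(\Z) *_C \GL_n(\Z)$. Soluble subgroups of $\GL_n(\Z)$, and in particular cyclic ones, are separable \cite[Chapter 4]{Segal}. As there is only one edge, each vertex is of type (a) or (b).

The integrality in (b) cannot be omitted. In Section \ref{sec:discussion} we give two finitely generated linear groups of characteristic zero whose amalgam over a separable cyclic subgroup is not residually finite.

Our last result allows cycles in the graph.

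\begin{theorem}
\label{thm:graph}
Assume GRH. Let $G$ be the fundamental group of a finite graph of groups with vertex groups $G_v \le \GL_{n_v}(\Z)$ and infinite cyclic edge groups. Suppose that each image of an edge group in a vertex group is a maximal cyclic subgroup, generated by a matrix which is diagonalizable over $\mathbb{C}$. If the eigenvalues of all these matrices together generate a torsion-free subgroup of $\mathbb{C}^{\times}$, then $G$ is residually finite.
\end{theorem}

The last condition holds if all vertex groups lie in principal congruence subgroups of one level $N \ge 3$, since the only root of unity congruent to $1$ modulo $N$ is $1$. In particular, every cocompact lattice in $\Sp(d,1)$, $d \ge 2$, has a subgroup of finite index all of whose HNN extensions along two maximal cyclic subgroups are residually finite.

\section{Baumslag's work}
\label{sec:baumslag}

We recall the criterion of Baumslag \cite{Baumslag} in its form for graphs of groups (compare \cite{Hempel}).

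Let $G$ be the fundamental group of a finite graph of groups with vertex groups $G_v$. A family of normal subgroups $N_v \le G_v$ of finite index is \emph{compatible} if, for each edge, the subgroups at its two ends have the same preimage in the edge group.

\begin{lemma}
\label{lem:criterion}
Suppose that for any finite sets $S_v \subset G_v$ there is a compatible family such that for all $v$ and all $x \in S_v$
\begin{itemize}
\item[(i)] $x \notin N_v$ if $x \neq 1$, and
\item[(ii)] $x \notin EN_v$ if $E \le G_v$ is the image of an edge group and $x \notin E$.
\end{itemize}
Then $G$ is residually finite. If in addition the $N_v$ can be chosen inside any given subgroups of finite index, then every subgroup of finite index in a vertex group is separable in $G$.
\end{lemma}

\begin{proof}
A compatible family gives a map from $G$ to the fundamental group $\overline{G}$ of a graph of finite groups with vertex groups $G_v/N_v$. The group $\overline{G}$ is virtually free \cite[II.2.6]{Serre}, so it is residually finite and its finite subgroups are separable.

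Write $g \in G$ as a reduced word based at a vertex $v$ \cite[I.5.2]{Serre}, and let the finite sets consist of its letters. The image of this word is again reduced. Thus the image of $g$ is nontrivial if $g \neq 1$, and it lies outside $G_v/N_v$ if $g \notin G_v$. Finally, if $H \le G_v$ has finite index and $g \in G_v \setminus H$, take $N_v \le H$.
\end{proof}

For cyclic edge groups, compatibility says that a generator has the same order at both ends. The possible orders can be quite restricted. For example, let $g \in \SL_4(\Z)$ be block diagonal with blocks
$$\begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix} \quad \text{and} \quad T = \begin{pmatrix} 2 & 1 \\ 1 & 1 \end{pmatrix}.$$
A normal subgroup of finite index in $\SL_4(\Z)$ lies, for some $m$, between the principal congruence subgroup of level $m$ and the group of matrices which are scalar modulo $m$ \cite{Brenner, Mennicke}. The order of $g$ in the quotient is therefore the least common multiple of $m$ and the order of $T$ modulo $m$.

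Fix $k$, and suppose that this order is $k\ell$ for a large prime $\ell$. Then $m \nmid k$, so $\ell \mid m$. The order of $T$ modulo $\ell$ now divides both $k\ell$ and $\ell^2 - 1$. Hence $T^k \equiv 1 \pmod{\ell}$, which is false for large $\ell$. So $g$ is not quasi-potent.

\section{Kummer extensions}
\label{sec:kummer}

Let $K$ be a number field, and let $V \le K^{\times}$ be free abelian with basis $\beta_1, \ldots, \beta_r$. Fix compatible systems of primitive roots of unity $\zeta_n$ and of roots $\beta_j^{1/n}$. These define $\alpha^{1/n}$ for all $\alpha \in V$. Put $K_n = K(\zeta_n, V^{1/n})$. The letter $\ell$ is reserved for primes.

We use the following standard bound, for which see \cite{PS}.

\begin{proposition}
\label{prop:degree}
There is a constant $c_0 > 0$ such that $[K_n : K] \ge c_0\phi(n)n^r$ for all $n$.
\end{proposition}

Each $\sigma \in \Gal(\overline{K}/K)$ determines a pair $(x, c) \in \Hom(V, \widehat{\Z}) \rtimes \widehat{\Z}^{\times}$ by
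$$\sigma(\zeta_n) = \zeta_n^{c}, \qquad \sigma(\alpha^{1/n}) = \zeta_n^{x(\alpha)}\alpha^{1/n}.$$
We identify $\Gal(K_n/K)$ with the group of these pairs modulo $n$. The next statement is the number field form of one used by J\"arviniemi \cite[Section 3]{Jarviniemi}.

\begin{proposition}
\label{prop:open}
There is a positive integer $k$ such that every pair $(x,c)$ with $x \equiv 0$ and $c \equiv 1 \pmod{k}$ comes from some $\sigma$.
\end{proposition}

\begin{proof}
The pairs which occur form a closed subgroup. By Proposition \ref{prop:degree} its index modulo every $n$ is at most $1/c_0$. It therefore has finite index and is open.
\end{proof}

Let $\p$ be a prime of $K$ with residue field $\F_p$, such that $n$ and the elements of $V$ are units at $\p$. If $(x,c)$ is the Frobenius of a prime $\mathfrak{P}$ of $K_n$ above $\p$, then
\begin{equation}
\label{eq:frobenius}
p \equiv c \pmod{n}, \qquad \alpha^{(p-1)/m} \equiv \zeta_m^{x(\alpha)} \pmod{\mathfrak{P}}
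\end{equation}
for all $\alpha \in V$ and all common divisors $m$ of $n$ and $p - 1$.

\section{Primes with prescribed orders}

By the \emph{index} of $\alpha$ modulo $\p$ we mean the index of $\langle \alpha \rangle$ in the multiplicative group of the residue field. All densities are Dirichlet densities.

\begin{lemma}
\label{lem:tail}
Assume GRH. Let $\alpha \in K^{\times}$ have infinite order. The upper density of the primes $\p$ modulo which the index of $\alpha$ exceeds $y$ tends to $0$ as $y \to \infty$.
\end{lemma}

\begin{proof}
Given $m$, let $q_{\ell}$ be the least power of $\ell$ which does not divide $m$. Lenstra \cite[Theorem 3.1]{Lenstra}, extending Hooley \cite{Hooley}, proved under GRH that the primes for which the index divides $m$ have a density. It equals the limit, over growing finite sets of $\ell$, of the density of the primes splitting completely in none of the fields $K(\zeta_{q_{\ell}}, \alpha^{1/q_{\ell}})$. By the Chebotarev density theorem and Proposition \ref{prop:degree}, the remaining primes have density $O(\sum_{\ell} q_{\ell}^{-2})$. For $m = s!$ all $q_{\ell}$ exceed $s$, so this is $O(1/s)$.
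\end{proof}

The following proposition is a variant of the several-variable form of Lenstra's theorem. That form is due to J\"arviniemi \cite{Jarviniemi} over $\Q$, who used it to make the orders of several rationals equal, and to J\"arviniemi and Perucca \cite{JP} over number fields. We include a proof of the version we need.

\begin{proposition}
\label{prop:primes}
Assume GRH. Let $V \le K^{\times}$ be finitely generated and torsion-free, and let $W_1, \ldots, W_t$ be nontrivial subgroups of $V$. There is a positive integer $k$ with the following property.

Let $\psi : V \to \Z$ be a homomorphism, and let $a, M$ be positive integers with $k \mid a \mid M$. Then there are infinitely many primes $\p$ of $K$ with prime residue field $\F_p$ such that
\begin{itemize}
\item[(i)] $p = 1 + Mu$ with $(u, M) = 1$,
\item[(ii)] for some $z \in \F_p^{\times}$ of order $M$ we have $\alpha^u \equiv z^{a\psi(\alpha)} \pmod{\p}$ for all $\alpha \in V$, and
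\item[(iii)] if $\psi(W_i) = b_i\Z$, then the reduction of $W_i$ modulo $\p$ has order $uM/(M, ab_i)$.
\end{itemize}
\end{proposition}

\begin{proof}
Pick $1 \neq \alpha_i \in W_i$. Take $k$ as in Proposition \ref{prop:open}, and replace it by a multiple so that every $\ell \nmid k$ satisfies $\ell > t$ and $\alpha_i \notin V^{\ell}$ for all $i$.

For a parameter $y$, let $\Lambda$ be the set of primes $\ell \le y$ not dividing $M$, and put $n = M^2\prod_{\ell \in \Lambda} \ell$. Let $S \subset \Gal(K_n/K)$ consist of the pairs $(x,c)$ such that
\begin{itemize}
\item $c \equiv 1 + M \pmod{M^2}$ and $x \equiv a\psi \pmod{M}$, and
\item for each $\ell \in \Lambda$, either $c \not\equiv 1 \pmod{\ell}$, or $x(\alpha_i) \not\equiv 0 \pmod{\ell}$ for all $i$.
\end{itemize}
By Proposition \ref{prop:open}, the group $\Gal(K_n/K)$ is the direct product of $\Gal(K_{M^2}/K)$ and the full groups $\Hom(V, \F_{\ell}) \rtimes \F_{\ell}^{\times}$ with $\ell \in \Lambda$. By the same proposition, some element of the first factor satisfies the first condition. Hence
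$$\frac{|S|}{[K_n : K]} \ge \frac{1}{[K_{M^2} : K]}\prod_{\ell \nmid M}\left(1 - \frac{t}{\ell(\ell - 1)}\right) =: \delta > 0,$$
and $\delta$ does not depend on $y$.

By Lemma \ref{lem:tail}, choose $y$ so that the primes modulo which some $\alpha_i$ has index above $y$ have upper density less than $\delta$. By the Chebotarev density theorem, infinitely many primes $\p$ of degree one then have a Frobenius in $S$, while all $\alpha_i$ have index at most $y$.

For such $\p$, the first condition on $S$ and \eqref{eq:frobenius} give (i) and (ii), with $z$ the reduction of $\zeta_M$. The second condition shows that no $\ell \in \Lambda$ divides the index of $\alpha_i$. Every prime factor of this index therefore divides $M$, and so $u$ divides the order of $\alpha_i$. Thus the order of the reduction of $W_i$ is $u$ times the order of the reduction of $W_i^u$. The latter group is generated by $z^{ab_i}$, which proves (iii).
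\end{proof}

\section{Proof of Theorem \ref{thm:tree}: Trees of groups}

The theorem reduces to the following statement.

\begin{proposition}
\label{prop:orders}
In the setting of Theorem \ref{thm:tree}, let $d$ be a positive integer. There are normal subgroups $N_v \le G_v$ of finite index such that, for every edge $e$ with ends $v$ and $v'$, the orders of $g_e$ in $G_v/N_v$ and $G_{v'}/N_{v'}$ are equal and divisible by $d$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:tree} assuming Proposition \ref{prop:orders}]
The vertex groups are residually finite by Mal'cev's theorem. Each $G_e$ is separable in the adjacent vertex groups, being a finite union of cosets of $\langle g_e \rangle$. So we can find normal subgroups $N_v^0$ of finite index, inside any given subgroups of finite index, which satisfy (i) and (ii) of Lemma \ref{lem:criterion}. By the separability of $\langle g_e \rangle$ we may also arrange that $N_v^0 \cap G_e \le \langle g_e \rangle$.

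Apply the proposition with $d = \prod_v [G_v : N_v^0]$, and let $o_e$ be the common order at $e$. The group $N_v \cap N_v^0$ meets $G_e$ exactly in $\langle g_e^{o_e} \rangle$. These groups thus form a compatible family, and Lemma \ref{lem:criterion} applies.
\end{proof}

We begin the proof of the proposition with two remarks. First, we may replace all $g_e$ by $g_e^m$ for any $m \ge 1$, provided that we replace $d$ by $dm$. Indeed, if the order of $g^m$ is divisible by $m$, then the order of $g$ is $m$ times that of $g^m$.

Second, suppose that an element $b_{v,e}$ of an abelian group is given for each vertex $v$ and each edge $e$ at $v$. As the graph is a tree, the equations
\begin{equation}
\label{eq:tree}
X_v/b_{v,e} = X_{v'}/b_{v',e} \qquad (e \text{ an edge with ends } v, v')
\end{equation}
can be solved by working outwards from one vertex. A solution may be multiplied by any constant.

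Throughout, $W_{v,e}$ denotes the group generated by the eigenvalues of $g_e \in G_v$.

\subsection{Characteristic zero}

We need two elementary computations of orders.

\begin{lemma}
\label{lem:depth}
Let $p$ be odd, and let $g \in \GL_n(\Z_p)$ have infinite order. Let $m$ be the order of the group generated by the eigenvalues of $g$ modulo $p$. There is an integer $c$ such that $g$ has order $mp^{j-c}$ modulo $p^j$ for all large $j$.
\end{lemma}

\begin{proof}
By the Jordan decomposition, $g$ has order $mp^s$ modulo $p$ for some $s$. Write $g^{mp^s} = 1 + p^iY$ with $i \ge 1$ and $Y \not\equiv 0 \pmod{p}$. We have $(1 + p^iY)^p \equiv 1 + p^{i+1}Y \pmod{p^{i+2}}$. By induction, $1 + p^iY$ has order $p^{j-i}$ modulo $p^j$ for $j \ge i$. Take $c = i - s$.
\end{proof}

\begin{lemma}
\label{lem:unipotent}
Let $g = 1 + bY \in \GL_n(\Z)$, where $Y$ is a nilpotent integer matrix whose entries have greatest common divisor $1$, and $b$ is a positive multiple of $n!$. If $b \mid X$, then $g$ has order $X/b$ modulo $X$.
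\end{lemma}

\begin{proof}
For $j \ge 1$ we have
$$g^j - 1 = jbY\left(1 + \sum_{2 \le i < n} \binom{j-1}{i-1}\frac{b^{i-1}}{i}Y^{i-1}\right).$$
The last factor is a unipotent integer matrix, so it is invertible over $\Z$. The entries of $g^j - 1$ therefore have greatest common divisor $jb$.
\end{proof}

\textit{Step 1. Passing to a number field.}

Let $v$ be of type (a). For each edge $e$ at $v$, choose an eigenvalue $\lambda_e$ of $g_e$ which is not a root of unity. Let $R$ be the $\Q$-algebra generated by the $\lambda_e$ and the entries of the elements of $G_v$. It is a finitely generated domain. By Noether normalization it is generated by finitely many elements, say $D$, as a module over a polynomial ring $P$.

Let $m$ be a common multiple of the orders of all roots of unity of degree at most $D$. The nonzero element $\prod_e (\lambda_e^m - 1)$ is integral over $P$, so it divides some nonzero $f \in P$. Choose a rational point at which $f$ does not vanish, and a maximal ideal of $R$ above it. The residue field is a number field of degree at most $D$, in which no $\lambda_e$ becomes a root of unity.

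For the purposes of Proposition \ref{prop:orders} we may replace $G_v$ by its image. So we assume that all groups of type (a) are defined over one number field $K$, which also contains the eigenvalues of their edge elements.

Next we replace all $g_e$ by a suitable common power. We may then assume that the groups $W_{v,e}$ with $v$ of type (a) generate a torsion-free group $V \le K^{\times}$. They remain nontrivial. We may also assume that at every vertex $v$ of type (b) each $g_e$ has the form in Lemma \ref{lem:unipotent}, with $b = b_{v,e}$ say.

Choose $\psi : V \to \Z$ which is nonzero on each $W_{v,e}$ with $v$ of type (a), and define $b_{v,e} > 0$ for these vertices by $\psi(W_{v,e}) = b_{v,e}\Z$. Solve \eqref{eq:tree} in positive integers $X_v$, in such a way that all the numbers
$$m_e := X_v/b_{v,e} = X_{v'}/b_{v',e}$$
are integers divisible by $d$. If all vertices are of type (b), reduction modulo $X_v$ finishes the proof. Otherwise let $k$ be given by Proposition \ref{prop:primes} for $V$ and its subgroups $W_{v,e}$, and put $M_0 = k\prod_v X_v$.

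\medskip
\textit{Step 2. A separate prime for each vertex.}

For each $v$ of type (a), apply Proposition \ref{prop:primes} with $M = M_0$ and $a = M_0/X_v$. We obtain a prime $\q_v$ at which $G_v$ is integral, of norm $q_v = 1 + M_0u_v$, modulo which $W_{v,e}$ has order $u_vm_e$. The order of the matrix $g_e$ differs from this by a power of $q_v$. Hence
\begin{equation}
\label{eq:first}
g_e \in G_v \text{ has order } m_eh_{v,e} \text{ modulo } \q_v, \text{ where } (h_{v,e}, M_0) = 1.
\end{equation}
We have no control over the factors $h_{v,e}$. Let $h$ be the product of all of them.

\medskip
\textit{Step 3. A common prime which absorbs $h$.}

Apply Proposition \ref{prop:primes} again, now with $M = M_0h$ and $a = M_0$. We obtain a prime $\p$ of norm $p = 1 + M_0hu$ with $(u, M_0h) = 1$. We choose it so that $p$ is odd, $K_{\p} = \Q_p$, and all groups of type (a) are integral at $\p$.

Since $b_{v,e}$ divides $M_0$, it is coprime to $h$. So for $v$ of type (a), every $W_{v,e}$ has order exactly $hu$ modulo $\p$. By Lemma \ref{lem:depth} there are integers $c_{v,e}$ such that, for large $j$,
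\begin{equation}
\label{eq:second}
g_e \in G_v \text{ has order } hu\,p^{j - c_{v,e}} \text{ modulo } \p^j.
\end{equation}
Put $c_{v,e} = 0$ for $v$ of type (b). By the additive form of \eqref{eq:tree}, there are arbitrarily large integers $j_v$ with
$$f_e := j_v - c_{v,e} = j_{v'} - c_{v',e} \ge 0.$$

\medskip
\textit{Step 4. The quotients.}

For $v$ of type (a), let $N_v$ be the intersection of the kernels of reduction modulo $\q_v$ and modulo $\p^{j_v}$. The order of $g_e$ in $G_v/N_v$ is the least common multiple of the orders in \eqref{eq:first} and \eqref{eq:second}. Now $h_{v,e}$ divides $h$, while $m_e$ divides $M_0$ and so is coprime to $hup$. The order is therefore
$$m_e\,hu\,p^{f_e}.$$
For $v$ of type (b), let $N_v$ be the kernel of reduction modulo $X_v\,hu\,p^{j_v}$. By Lemma \ref{lem:unipotent} the order of $g_e$ is again $m_e\,hu\,p^{f_e}$. This number depends only on $e$ and is divisible by $d$, which proves Proposition \ref{prop:orders} in characteristic zero.

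\subsection{Positive characteristic}

Let $p$ now be the characteristic, and put $\kappa = \overline{\F}_p$. After raising the $g_e$ to a power of $p$ we may assume that they are diagonalizable. Choose a finitely generated field extension $F$ of $\kappa$ over which all $G_v$ are defined and all $g_e$ are diagonalizable. As $g_e$ has infinite order, $W_{v,e}$ is not contained in $\kappa^{\times}$.

If $E/\kappa$ is finitely generated, then $E^{\times}/\kappa^{\times}$ is free abelian, since it embeds in the divisor group of a normal projective model. For $W \le E^{\times}$ not contained in $\kappa^{\times}$ there is thus an integer $b(W,E)$, prime to $p$, with the following property: for $p \nmid m$, the group $W$ consists of $m$th powers in $E$ if and only if $m \mid b(W,E)$.

We first show that these integers can be rescaled simultaneously.

\begin{lemma}
\label{lem:rescale}
For every positive integer $X$ prime to $p$ there is a finite extension $E/F$ such that $b(W_{v,e}, E) = X\,b(W_{v,e}, F)$ for all $v$ and $e$.
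\end{lemma}

\begin{proof}
Choose $t_1, \ldots, t_r \in F^{\times}$ representing part of a basis of $F^{\times}/\kappa^{\times}$, so that all $W_{v,e}$ lie in $\kappa^{\times}\langle t_1, \ldots, t_r \rangle$. Let $E = F(s_1, \ldots, s_r)$ with $s_i^X = t_i$. It suffices to show that if $\prod s_i^{a_i} = y^m$ with $y \in E$ and $p \nmid m$, then $m$ divides every $a_i$.

We have $y^{mX} = \prod t_i^{a_i}$, and $E$ is obtained from $F$ by adjoining $mX$th roots of the $t_i^m$. By Kummer theory, $\prod t_i^{a_i}$ lies in $\langle t_1^m, \ldots, t_r^m \rangle (F^{\times})^{mX}$. It is thus an $m$th power in $F$, and the claim follows.
\end{proof}

\begin{lemma}
\label{lem:points}
Let $E/\kappa$ be finitely generated, and let $H \le \GL_n(E)$ be a finitely generated group. Let $g_1, \ldots, g_t \in H$ have infinite order and be diagonalizable over $E$. Let $W_i$ be generated by the eigenvalues of $g_i$, and put $b_i = b(W_i, E)$.

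There are a power $q$ of $p$ and integers $c_i$ such that, for all large powers $Q$ of $q$ and all large $j$, the group $H$ has a finite quotient in which each $g_i$ has order $p^{j - c_i}(Q-1)/b_i$.
\end{lemma}

\begin{proof}
For a suitable $q$, the field $E$ is the function field over $\kappa$ of a smooth, geometrically irreducible affine variety $Z = \operatorname{Spec} R$ over $\F_q$, of dimension $D \ge 1$. After enlarging $q$ and shrinking $Z$ we may assume the following: $H \le \GL_n(R)$, each $g_i$ is diagonalizable over $R$, $W_i \le (R^{\times})^{b_i}$, $b_i \mid q - 1$, and $Z$ has an $\F_q$-point with maximal ideal $\m$. We reduce $H$ by the map
$$R \to \Big(\prod_{x \in Z(\F_Q)} \F_Q\Big) \times R/\m^{p^j}.$$
The order of the image of $g_i$ is the exponent of the image of $W_i$.

Write the exponent in the first factor as $(Q-1)/m$. Then $b_i \mid m$, and all values of each $w \in W_i$ on $Z(\F_Q)$ are $m$th powers. The Lang--Weil theorem \cite{LW} gives $|Z(\F_Q)| \sim Q^D$. A nonconstant $w$ has fibres of size $O(Q^{D-1})$, so it takes $\gg Q$ values. Hence $m$ is bounded independently of $Q$.

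Let $w$ belong to a fixed finite generating set of $W_i$. The cover $y^m = w$ of $Z$ is \'etale of degree $m$ and has $m|Z(\F_Q)|$ points over $\F_Q$. Only finitely many covers arise in this way. For large $Q$ the Lang--Weil theorem therefore forces the cover to have $m$ geometric components, so $w$ is an $m$th power in $E$. It follows that $m \mid b_i$, and so $m = b_i$.

For the second factor, let $o$ be the order of $w$ modulo $\m$. It divides $(Q-1)/b_i$, because $\m$ is one of the points of $Z(\F_Q)$. Write $w^o = 1 + f$. If $f \neq 0$, let $\nu \ge 1$ be its order of vanishing at the smooth point $\m$. Then $(1+f)^{p^s} - 1 = f^{p^s}$ lies in $\m^{p^j}$ if and only if $p^s\nu \ge p^j$. So for large $j$ the order of $1 + f$ is $p^{j - \lfloor \log_p \nu \rfloor}$. At least one generator $w$ has $f \neq 0$, and we take $c_i$ to be the least of the resulting numbers $\lfloor \log_p \nu \rfloor$.
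\end{proof}

By \eqref{eq:tree}, choose positive integers $X_v$ prime to $p$ such that
$$b_e := X_v\,b(W_{v,e}, F) = X_{v'}\,b(W_{v',e}, F).$$
Let $E_v$ be given by Lemma \ref{lem:rescale} with $X = X_v$, and apply Lemma \ref{lem:points} to $G_v$ over $E_v$. We may use the same $Q$ at all vertices. The order of $g_e$ at $v$ is then $p^{j_v - c_{v,e}}(Q-1)/b_e$.

As before, choose large $j_v$ so that $j_v - c_{v,e}$ depends only on $e$ and $p^{j_v - c_{v,e}}$ is divisible by the $p$-part of $d$. Choose $Q$ so that all $(Q-1)/b_e$ are divisible by the part of $d$ prime to $p$. This completes the proof of Proposition \ref{prop:orders}.

\section{Proof of Theorem \ref{thm:graph}: Graphs with cycles}

Here \eqref{eq:tree} need not be solvable. We instead use a single prime, modulo which the orders of the edge elements avoid a prescribed finite set of prime factors.

Let $g_1, \ldots, g_t$ be the images of the edge generators in the vertex groups. By Lemma \ref{lem:criterion} it suffices to prove the following. Given finitely many pairs $(g_i, \gamma)$, with $\gamma$ in the same vertex group as $g_i$ and $\gamma \notin \langle g_i \rangle$, there are infinitely many primes $p$ modulo which all $g_i$ have the same order and $\gamma \notin \langle g_i \rangle$ for each pair. Condition (i) of the lemma then holds once $p$ is large.

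Fix an eigenbasis for each $g_i$ over a number field $K$. Each pair is of one of three kinds.
\begin{enumerate}
\item The matrix $\gamma$ is not diagonal in the eigenbasis of $g_i$.
\item It is diagonal, and $\langle g_i, \gamma \rangle$ contains an element $\tau \neq 1$ of finite order.
\item It is diagonal, and $\langle g_i, \gamma \rangle$ is torsion-free. This group is then isomorphic to $\Z^2$, since $\langle g_i \rangle$ is maximal cyclic.
\end{enumerate}

Let $W_i$ be generated by the eigenvalues of $g_i$. Let $W \le K^{\times}$ be generated by all $W_i$ and the eigenvalues of the $\gamma$ of the third kind. For a pair of this kind write $g_i = \diag(\lambda_1, \ldots, \lambda_n)$ and $\gamma = \diag(\mu_1, \ldots, \mu_n)$. For $\psi \in \Hom(W, \mathbb{R})$ consider the matrix
\begin{equation}
\label{eq:minor}
\begin{pmatrix} \psi(\lambda_1) & \cdots & \psi(\lambda_n) \\ \psi(\mu_1) & \cdots & \psi(\mu_n) \end{pmatrix}.
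\end{equation}
It has rank two for $\psi = \log|\cdot|$. Indeed, the elements of $\langle g_i, \gamma \rangle$ are diagonal and have integral characteristic polynomials, so only finitely many of them have all eigenvalues below a given bound. The logarithms of the absolute values of the eigenvalues therefore embed $\Z^2$ discretely in $\mathbb{R}^n$.

Since $\Hom(W, \Z)$ is Zariski dense in $\Hom(W, \mathbb{R})$, we can choose $\psi : W \to \Z$ which is nonzero on every $W_i$ and for which all the matrices \eqref{eq:minor} have rank two.

By assumption the $W_i$ generate a torsion-free group. Adjoin to it a maximal set of elements of $W$ which are independent modulo this group. We get a torsion-free subgroup $V \le W$ of finite index $s$ which contains all $W_i$. Let $k$ be given by Proposition \ref{prop:primes}, and let $M_0$ be a multiple of $k$ and of the orders of the elements $\tau$. Choose a prime $\ell \nmid sM_0$ modulo which all $\psi(W_i)$ are nonzero and all the matrices \eqref{eq:minor} have rank two.

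Apply Proposition \ref{prop:primes} with $M = M_0\ell$ and $a = M_0$. Take $\p$ so large that the eigenbases remain bases modulo $\p$. Every $g_i$ then has order $\ell u$ modulo $p$. Suppose that $\gamma \equiv g_i^x \pmod{p}$ for one of our pairs and some integer $x$.

For a pair of the first kind, $\gamma$ would be diagonal modulo $\p$, which is false for large $\p$.

For a pair of the second kind, $\tau$ would be a power of $g_i$ modulo $p$. Since $(\ell u, M_0) = 1$, this gives $\tau \equiv 1 \pmod{p}$, which is false for large $p$.

For a pair of the third kind, we would have $\mu_j^s \equiv \lambda_j^{sx} \pmod{\p}$ for all $j$. Both sides lie in $V$, so part (ii) of the proposition gives $\psi(\mu_j) \equiv x\psi(\lambda_j) \pmod{\ell}$ for all $j$. This contradicts the choice of $\ell$, and the theorem follows.

\section{Discussion}
\label{sec:discussion}

We give two examples showing that our hypotheses are needed, and then mention the cases which remain open.

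The first example shows that the integrality in type (b) of Theorem \ref{thm:tree} cannot be dropped. Write $e_{ij}(x)$ for the elementary matrices. Let $A \le \GL_4(\Q(t))$ be generated by
$$s = \diag(1, t, 2t, 1), \quad e_{12}(1), \quad e_{13}(1), \quad e_{24}(1), \quad e_{34}(1).$$
For every integer $N$ we have
$$[e_{12}(1), s^Ne_{24}(1)s^{-N}] = e_{14}(t^N), \qquad [e_{13}(1), s^Ne_{34}(1)s^{-N}] = e_{14}(2^Nt^N).$$
Put $g = e_{14}(1)$. In a finite quotient in which $s$ has order $N$, both commutators equal $g$, and so $g = g^{2^N}$. Thus $g$ has odd order in every finite quotient of $A$.

Nevertheless $\langle g \rangle$ is separable. Reducing modulo the ideals $(p, t^N - 1)$ of $\Z[1/2, t^{\pm 1}]$, for large $p$ and $N$, shows that an element of its closure has the form $e_{14}(f)$ with $f$ constant. The top right entry of any element of $A$ lies in $\Z[t^{\pm 1}] + \Z[(2t)^{\pm 1}]$, so $f \in \Z$.

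Let $B = \langle x, h \mid hxh^{-1} = x^{-1} \rangle$ be the Klein bottle group. It is linear, and $\langle h \rangle$ is separable in it. In a finite quotient of $A *_{g = h} B$ the element $h$ has odd order, and hence $x = x^{-1}$. So $x^2$ is trivial in all finite quotients, and the amalgam is not residually finite.

The second example concerns the torsion condition in Theorem \ref{thm:graph}. The group $H = \langle g, z \mid z^3 = 1,\ gzg^{-1} = z^{-1} \rangle$ embeds in $\Z \times S_3$, so it can be realized by diagonalizable integer matrices. Both $\langle g \rangle$ and $\langle g^2z \rangle$ are maximal cyclic subgroups. In the HNN extension which conjugates $g$ to $g^2z$, the element $g^3$ is conjugate to $g^6$. Therefore $g$ has odd order in each finite quotient, and $z$ is trivial there.

Two cases of Evans's question for trees of linear groups are not covered by our results. One is a tree of subgroups of $\GL_n(\Z)$ in which some vertex has both a quasi-unipotent edge element and an edge element which is not quasi-unipotent. This requires at least three vertices. Reduction modulo the prime factors of $hu$, as in Step 4, then introduces new factors into the order of the second element, and we do not know how to match them.

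The other is an amalgam of two groups of different characteristics. The orders constructed here are built from shifted primes in characteristic zero and from the numbers $p^n - 1$ in characteristic $p$. We do not know whether the two factors must have enough orders in common.

\end{document}
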